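\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\local}{\mathsf{LOCAL}}
\newcommand{\online}{\mathsf{ONLINE}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Mid}{\operatorname{Mid}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fU}{\mathcal{U}}
\newcommand{\fV}{\mathcal{V}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mX}{\mathfrak{X}}
\newcommand{\mY}{\mathfrak{Y}}

\title{Deterministic, Quantum and Online Local Algorithms\\ on Bounded-Degree Trees}
\author{Claude}
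\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the deterministic LOCAL model of distributed computing with the randomized online-LOCAL model, which can simulate shared randomness, quantum algorithms with shared entanglement, and all non-signaling distributions. We consider arbitrary locally checkable labeling problems on bounded-degree trees, which need not be regular and may carry inputs.
First, we show that every solvable problem either has a deterministic $O(\log n)$-round algorithm, or has complexity $\Theta(n^{1/k})$ in both models, for the same integer $k$. In the latter case the best success probability with locality $T$ on forests is $\exp(-\Theta(n/T^k))$, for $\log^* n\ll T\ll n^{1/k}$.
Second, we show that on rooted trees, online locality $o(\log n)$ implies a deterministic $O(\log^* n)$-round algorithm. The best previous threshold was $o(\log\log\log n)$. Together with a recent quantum algorithm for symmetry breaking, this completes the quantum classification on rooted trees: the possible complexities are $O(1)$, $\Theta(\log n)$ and $\Theta(n^{1/k})$.
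Both results come from combinatorial characterizations, which also allow us to compute the class of a given problem.
\end{abstract}

\section{Introduction}

A central goal in the theory of locality is to understand which additional resources make local computation faster. Shared randomness, quantum communication, sequential processing and global memory were first studied separately. Akbari et al.~\cite{ACD25} then showed that the resulting models all lie between two extremes, the deterministic $\local$ model and the randomized online-$\local$ model. If a problem has the same complexity in these two, then none of the resources helps to solve it. We begin with an informal description of the two models.

\medskip

In Linial's \emph{$\local$ model} \cite{Lin92}, the vertices of an $n$-vertex graph are processors with unique identifiers that communicate along the edges in synchronous rounds. After $T$ rounds a vertex knows its $T$-neighborhood, and it must compute its own part of the solution from this information.

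In the \emph{randomized online-$\local$ model} \cite{AEL23,ACD25} there is a single algorithm with unlimited memory and a source of random bits. An adversary fixes a graph and an order of its vertices. The vertices are presented in this order, each with its $T$-neighborhood, and each must be labeled on arrival. This model simulates every output distribution that respects physical causality \cite{GKM09}. In particular, it simulates $T$ rounds of quantum communication, even if the processors start from a globally entangled state.

The models are usually compared on \emph{locally checkable labeling (LCL) problems} \cite{NS95}. These are problems on bounded-degree graphs that are given by a finite list of allowed labeled neighborhoods. On general graphs the additional resources do help, even for problems of polynomial complexity. There is an LCL problem that takes $\Omega(\sqrt n)$ rounds with private randomness and $O(\log n)$ rounds with shared randomness \cite{BGK25}. Likewise, $3$-coloring bipartite graphs has polynomial complexity in $\local$, but logarithmic online locality \cite{AEL23}.

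\medskip

In this paper we consider bounded-degree trees, for the following reasons.
\begin{itemize}
\item The deterministic complexities on trees are completely classified (Theorem~\ref{t:landscape}). Dhar et al.~\cite{DKL24} set the goal of carrying the gaps in this classification over to the randomized online-$\local$ model.
\item Balliu et al.~\cite{BGK25} single out as a key open question whether shared randomness helps with any LCL problem on trees.
\item Quantum advantage does occur on trees. By a recent theorem of Flin, Li and Suomela \cite{FLS26}, all problems of complexity $\Theta(\log^* n)$ take only $O(1)$ quantum rounds. It is natural to ask whether this is the only case.
\end{itemize}

The following was known. For \emph{regular} trees \emph{without inputs}, Dhar et al.~\cite{DKL24} showed that the two extreme models agree above $\log n$, and in the rooted case also at $\log n$. Their proof uses characterizations that are specific to this setting. For general trees they handled the class $\Theta(n)$. D'Amore and Lievonen \cite{DL26} recently proved that on general trees an $n^{o(1)}$-dependent distribution yields a deterministic $O(\log n)$-round algorithm. Their argument needs distant outputs to be independent, so it does not cover shared randomness, shared entanglement or online algorithms, and their theorem does not identify the exponent. For general rooted trees, Akbari et al.~\cite{ACD25} proved that online locality $o(\log\log\log n)$ implies an $O(\log^* n)$-round algorithm.

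We prove that the two extreme models agree on all polynomial classes on all trees, and also on the class $\Theta(\log n)$ on all rooted trees; see Table~\ref{tab:summary}.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Trees & Deterministic & Earlier lower bound & Online locality (this paper)\\
\hline
all & $\Theta(n)$ & $\Omega(n)$, online \cite{DKL24} & $\Theta(n)$\\
all & $\Theta(n^{1/k})$, $k\ge2$ & $n^{\Omega(1)}$, bounded dependence \cite{DL26} & $\Theta(n^{1/k})$\\
rooted & $\Theta(\log n)$ & $\Omega(\log\log\log n)$, online \cite{ACD25} & $\Theta(\log n)$\\
\hline
\end{tabular}
\caption{LCL problems on bounded-degree trees with inputs. The last column applies to every model between deterministic $\local$ and randomized online-$\local$.}
\label{tab:summary}
\end{table}

\subsection*{The results}

We write $\local(\cdot)$ and $\online(\cdot)$ for the classes of LCL problems with a given complexity in the deterministic $\local$ model and in the randomized online-$\local$ model. A problem is \emph{solvable} if it has a solution on every input tree. All problems in this paper are assumed to be solvable.

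\begin{theorem}\label{main1}
Let $\Pi$ be an LCL problem on rooted or unrooted bounded-degree trees, possibly with inputs. Then either $\Pi\in\local(O(\log n))$, or there is an integer $k\ge1$ such that $\Pi$ has complexity $\Theta(n^{1/k})$ both in the deterministic $\local$ model and in the randomized online-$\local$ model. In particular, for every $k\ge1$,
\[
\online(n^{o(1)})=\local(O(\log n))\qquad\text{and}\qquad \online(o(n^{1/k}))=\local(O(n^{1/(k+1)})).
\]
\end{theorem}

The lower bound does not depend on asking for success with high probability. In fact, we determine how the success probability decays when the locality is too small.

\begin{theorem}\label{main2}
Suppose that $\Pi$ has complexity $\Theta(n^{1/k})$. There are $c,C>0$ such that the following holds on $n$-vertex forests.
\begin{enumerate}
\item If $1\le T\le cn^{1/k}$, then every randomized online-$\local$ algorithm of locality $T$ has worst-case success probability at most $\exp(-cn/T^k)$.
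\item If $T\ge C\log^* n$, then some classical $T$-round $\local$ algorithm with private randomness has success probability at least $\exp(-Cn/T^k)$.
\end{enumerate}
\end{theorem}

On unrooted trees the two extreme models do not agree at $\log n$. Indeed, sinkless orientation has deterministic complexity $\Theta(\log n)$ and randomized complexity $\Theta(\log\log n)$ \cite{BFH16,CKP19,GS17}. Our last result shows that there is no such example on rooted trees.

\begin{theorem}\label{main3}
On rooted bounded-degree trees, possibly with inputs, we have
\[
\online(o(\log n))=\local(O(\log^* n)).
\]
Moreover, every LCL problem on rooted trees satisfies exactly one of the following.
\begin{enumerate}
\item Its deterministic complexity is $O(\log^* n)$, and its quantum and online complexities are $O(1)$.
\item Its complexity is $\Theta(\log n)$ in all models from deterministic $\local$ to randomized online-$\local$.
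\item Its complexity is $\Theta(n^{1/k})$ in all these models, for some integer $k\ge 1$.
\end{enumerate}
The case that occurs, and the value of $k$, can be computed from the description of the problem.
\end{theorem}

The constant upper bounds in the first case are due to \cite{FLS26,ACD25}. As far as we know, membership in $\local(O(\log^* n))$ on rooted trees was known to be decidable only in special cases, such as paths \cite{BBC19} and regular trees without inputs \cite{BBC23}. Our results answer the question of \cite{BGK25} negatively outside $\local(O(\log n))$, and on rooted trees outside $\local(O(\log^* n))$. They do not decide whether shared or quantum resources can speed up a problem of complexity $\Theta(\log n)$ on unrooted trees more than private randomness does.

\medskip

The proofs use the key idea of Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky \cite{BCG22}. They showed that on regular forests a problem has Baire measurable solutions if and only if it lies in $\local(O(\log n))$. They do not simulate one model in the other. They show that both are governed by one finite combinatorial condition. To extract it, they let a fast algorithm label the middles of pumped paths, glue the results into larger trees, and pass to a fixed point among the finitely many types that have small \emph{certificates}. Types and pumping go back to Chang and Pettie \cite{CP19}, and were applied to the polynomial classes by Chang \cite{Cha20}. Our condition in Section~\ref{s:poly} and the algorithm built from it are a version of this machinery; see also \cite{BCM21}. The new part is the proof that the condition is necessary for randomized online algorithms.

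As usual for online lower bounds \cite{AEL23,DKL24}, we present distant vertices before revealing how they are connected. The difficulty is that a certificate cannot be copied. The algorithm may answer differently on each copy, its answers may be arbitrarily correlated, and the adversary must fix the tree without seeing them. We therefore put \emph{all} candidate certificates into one forest, and shuffle the neighborhoods that look alike. We also add a long path on which the answers for these neighborhoods are compared with each other. The pumped paths have idempotent transfer relations, and this has the following consequence: either the comparison fails with constant probability, or all the different answers induce the same type.

For Theorem~\ref{main3} the algorithm has to label exponentially many edges at once, and we no longer force a single type. We work instead with sets of types, which we call \emph{menus}. The random choices of the online algorithm then become choices made by the $\local$ algorithm.

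\medskip

Section~\ref{s:prelim} contains the definitions and the results that we cite. Section~\ref{s:boards} reduces online lower bounds to a shuffling experiment. Theorems~\ref{main1} and~\ref{main2} are proved in Section~\ref{s:poly}, and Theorem~\ref{main3} in Section~\ref{s:rooted}.

\section{Preliminaries}\label{s:prelim}

We fix a degree bound $\Delta\ge2$ and a finite nonempty set of input labels. Constants in the $O(\cdot)$ notation depend only on the problem. The product of relations $R,R'\subseteq\Sigma^2$ is
\[
RR'=\{(a,c):(a,b)\in R\text{ and }(b,c)\in R'\text{ for some }b\}.
\]

\subsection{Local problems on trees}

As in \cite{BCG22}, an edge consists of two \emph{real} half-edges, and a vertex may also have \emph{virtual} half-edges, which belong to no edge. A vertex has $d\le\Delta$ half-edges in total. They are numbered $1,\dots,d$ and are also called its \emph{ports}. Every half-edge carries an input label.

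We treat two settings at once. In the \emph{rooted setting} every half-edge also has a \emph{direction}, up or down. A vertex has at most one up half-edge, which leads to its parent, and each edge consists of an up and a down half-edge. In the \emph{unrooted setting} there are no directions. Two virtual half-edges \emph{match} if they may be joined into an edge. This is always the case in the unrooted setting, and it means that the directions are opposite in the rooted setting.

The \emph{kind} of a vertex consists of its degree $d$ and the inputs and directions at its ports. A \emph{fragment} is a finite tree with the structure described above. An \emph{instance} is a disjoint union of fragments without virtual half-edges. A connected set of vertices of an instance induces a fragment, in which the half-edges leading out of the set become virtual. To \emph{cap} a virtual half-edge is to join it to a new vertex of degree one.

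\begin{definition}[LCL problem]\label{d:lcl}
An \emph{LCL problem} $\Pi$ consists of a finite set $\Sigma$, an involution $a\mapsto\bar a$ of $\Sigma$, and a set $\fV_\kappa\subseteq\Sigma^d$ for every kind $\kappa$, where $d$ is the degree of $\kappa$. A \emph{$\Pi$-coloring} labels all half-edges by elements of $\Sigma$ so that the labels at each vertex of kind $\kappa$ form a tuple in $\fV_\kappa$, and the two halves of each edge get labels of the form $a$ and $\bar a$. The problem is \emph{solvable} if every instance has a $\Pi$-coloring.
\end{definition}

\begin{remark}
On trees this form is fully general, by a standard encoding (cf.~\cite{BCM21,BCG22}). Take a problem in the sense of \cite{NS95} with checking radius $r$. Label the half-edge from $v$ to $w$ by the pair of isomorphism types of the depth-$r$ trees, with inputs and outputs, that hang from $v$ and from $w$ once $vw$ is deleted. The involution swaps the two entries, and $\fV_\kappa$ consists of the tuples that occur at correctly labeled vertices of kind $\kappa$. By induction on the depth, the labels of any $\Pi$-coloring describe the true labeled neighborhoods. The translation changes the locality by at most $r+1$. In the online model, one presents to the original algorithm all vertices within this distance of the current vertex.
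\end{remark}

\subsection{The $\local$ model}

A deterministic algorithm of complexity $T=T(n)$ labels the half-edges at a vertex as a function of $n$ and of the $T$-neighborhood of the vertex, including kinds and unique identifiers of size polynomial in $n$. A randomized algorithm also sees independent random strings at the vertices.

We use two classical facts \cite{Lin92,GPS88}. For every constant $r$, one can compute in $O(\log^* n)$ rounds an \emph{$r$-distance coloring}, that is, a coloring with $O(1)$ colors in which distinct vertices at distance at most $r$ get distinct colors. Rooted forests can be properly $3$-colored in $O(\log^* n)$ rounds. The next theorem gives the context, but our proofs do not use it.

\begin{theorem}[\cite{NS95,CKP19,CP19,BBOS21,Cha20,GRB22}]\label{t:landscape}
The deterministic complexity of a solvable LCL problem on bounded-degree trees is $O(1)$, $\Theta(\log^* n)$, $\Theta(\log n)$, or $\Theta(n^{1/k})$ for an integer $k\ge1$.
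\end{theorem}

\subsection{The online-$\local$ model}

\begin{definition}[Online algorithm]
An adversary fixes an $n$-vertex instance with identifiers and an order of its vertices. A \emph{randomized online algorithm of locality $T$} knows $n$ and receives the vertices in this order. When a vertex arrives, the algorithm sees the subgraph induced by the $T$-neighborhoods of all vertices received so far, with kinds and identifiers. It must then label the half-edges at the new vertex. Its random bits are independent of the choices of the adversary. It \emph{solves} $\Pi$ if for all such choices it produces a $\Pi$-coloring with probability at least $1-1/n$.
\end{definition}

Our upper bounds hold on all forests. The lower bounds in Theorems~\ref{main1} and~\ref{main3} hold already on connected trees with exactly $n$ vertices. So it does not matter which of the two conventions is used in these theorems.

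\begin{theorem}[\cite{ACD25}]\label{t:sandwich}
Each of the following models simulates deterministic $\local$ and is simulated by randomized online-$\local$, with the same asymptotic locality: randomized $\local$ with private or shared randomness, quantum-$\local$ with or without a shared quantum state, the bounded-dependence model, the non-signaling model, and $\mathsf{SLOCAL}$.
\end{theorem}

\begin{theorem}\label{t:constant}
An LCL problem of deterministic complexity $O(\log^* n)$ has locality $O(1)$ in the online-$\local$ model \cite{ACD25}, and can be solved with high probability in $O(1)$ rounds of quantum-$\local$ \cite{FLS26}.
\end{theorem}

By Theorem~\ref{t:sandwich}, we never need the definitions of the intermediate models.

\subsection{Types}\label{ss:types}

A \emph{branch} is a fragment with a distinguished virtual half-edge, its \emph{pole}, in which all other virtual half-edges have prescribed labels. Its \emph{type} is the set of all $a\in\Sigma$ such that some $\Pi$-coloring respects the prescribed labels and has $\bar a$ on the pole. These are the labels allowed on a port to which the branch is attached. Abstractly, a type is a subset of $\Sigma$. In the rooted setting it also records the direction of the ports that it fits, and we only ever assign types to ports that they fit.

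Take a vertex of kind $\kappa$ and a port $p$, and attach a branch of type $A_i$ to each port $i\ne p$. The result is a branch with pole $p$ and type
\[
\kappa_p\bigl((A_i)_{i\ne p}\bigr)=\{\bar a_p:(a_1,\dots,a_d)\in\fV_\kappa,\ a_i\in A_i\text{ for all }i\neq p\}.
\]
We call this a \emph{vertex operation}, both on branches and on types. If $d=1$, it has no arguments. We say that $\kappa$ \emph{accepts} the types $A_1,\dots,A_d$ if $\fV_\kappa\cap(A_1\times\dots\times A_d)\neq\emptyset$.

\section{Lower bounds by shuffling}\label{s:boards}

In this section we isolate the only property of online algorithms that we use. The answers given on distant parts of an instance cannot depend on how these parts are connected.

\begin{definition}[Cell]\label{d:cell}
Let $T\ge1$. A \emph{$T$-cell} is a fragment with a set of \emph{marked} real half-edges, at most one at each vertex and in each edge. We also call the corresponding vertices and edges marked. We require that
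\begin{enumerate}
\item no vertex within distance $T$ of a marked vertex has a virtual half-edge, and
\item there are two matching virtual half-edges, the \emph{handles}, such that the path between them contains a marked edge.
\end{enumerate}
An \emph{answer} for the cell is a labeling of its marked half-edges by elements of $\Sigma$.
\end{definition}

\begin{definition}[Board]
A \emph{$T$-board} consists of an instance $F$, a finite set of \emph{names}, and, for each name $\nu$, a $T$-cell $Z_\nu$ and $m_\nu$ embedded copies of $Z_\nu$ in $F$. All these copies are pairwise disjoint.

A \emph{script} consists of a list of $m_\nu$ answers for $Z_\nu$, for each $\nu$. To \emph{deal} the script, we assign the entries of each list to the copies with that name by independent uniformly random bijections. The board is \emph{$\eta$-hard} if, for every script, the resulting partial labeling has no extension to a $\Pi$-coloring of $F$ with probability at least $\eta$.
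\end{definition}

If we split every marked edge into two virtual half-edges, then $F$ falls into fragments, which we call \emph{pieces}. A label $a$ on a marked half-edge prescribes $\bar a$ on the opposite one. A labeling of the marks extends to $F$ if and only if it extends to every piece. If a branch contains marks, then its \emph{core} is the piece that contains the pole. Once the marks are labeled, the core is a branch, and so it has a type.

\begin{lemma}\label{l:transfer}
Suppose that $\eta>0$ and that there is an $\eta$-hard $T$-board with at most $N$ vertices. Let $\fA$ be a randomized online algorithm of locality at most $T$.
\begin{enumerate}
\item There is an ordered $n$-vertex forest on which $\fA$ succeeds with probability at most $(1-\eta)^{\lfloor n/N\rfloor}$.
\item If $n\ge(\Delta+1)N$, there is an ordered $n$-vertex tree on which $\fA$ fails with probability at least $\eta/N$.
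\end{enumerate}
\end{lemma}

\begin{proof}
Fix a sequence of cells whose vertices have distinct identifiers. Consider any $n$-vertex instance that contains disjoint copies of these cells with these identifiers. Present the marked vertices first, cell by cell and in a fixed order. By Definition~\ref{d:cell}(1), what $\fA$ sees during these steps does not depend on the instance. So the answers of $\fA$ for this sequence of cells are a function of its random bits alone.

(1) Take $\lfloor n/N\rfloor$ copies of $F$, and add isolated vertices to reach $n$ vertices. For each copy of $F$ and each name $\nu$, put $m_\nu$ cells $Z_\nu$ into the sequence, and place them at the corresponding positions by a uniformly random bijection. All the bijections are independent. Once the random bits of $\fA$ are fixed, each copy of $F$ is dealt a fixed script, independently of the other copies. Hence $\fA$ succeeds with probability at most $(1-\eta)^{\lfloor n/N\rfloor}$. By averaging, this also holds for some fixed bijections.

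(2) Use a single copy of $F$. It has at most $N$ pieces. By averaging, we can fix the bijections and a piece $P$ so that the answers of $\fA$ do not extend to $P$ with probability at least $\eta/N$. Let $W$ be the fragment induced by $P$ and the cells that meet $P$. It is enough to build an $n$-vertex tree that contains $W$ and, disjointly, all the other cells.

We first find a virtual half-edge of $W$. As $\Pi$ is solvable, $P$ contains half of a marked edge, so it meets a cell $Z$. The handles of $Z$ lie in different pieces, so one of them is at a vertex $x\notin P$. Let $xy$ be the edge of $F$ that contains this handle. The piece $P$ is connected, meets $Z$ and avoids $x$. So it lies on the same side of the edge $xy$ as $x$. Every other cell that meets $P$ avoids $x$, and therefore lies on this side too. Thus $y\notin W$, and the handle is virtual in $W$.

Starting from this half-edge, attach the remaining cells in a chain, using their handles. Then continue the chain by a path, and cap all virtual half-edges. Apart from the path, this uses at most $N+\Delta N$ vertices. So the length of the path can be chosen to give exactly $n$ vertices.
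\end{proof}

\section{$\online=\local$ above $\log n$}\label{s:poly}

In this section we prove Theorems~\ref{main1} and~\ref{main2}. An algorithm that cannot see the ends of a long path has to commit to a label somewhere on it. This creates two new branches, which may in turn hang from other long paths. The complexity in both models is determined by how many times this can be repeated safely.

\paragraph{Combinatorial condition: chains.}
Let $X$ be a set of types. An \emph{$X$-path} is a fragment that is a path, with a \emph{left pole} at its first vertex, a \emph{right pole} at its last vertex, and a type from $X$ assigned to every other virtual half-edge. The poles are two distinct virtual half-edges. The \emph{relation} of the $X$-path is the set of all $(a,b)$ such that some $\Pi$-coloring has $\bar a$ on the left pole, $b$ on the right pole, and a member of the assigned type on every other virtual half-edge. In the rooted setting the relation also records the directions of the poles. If we join the right pole of one path to the left pole of another, then the relations are multiplied.

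An \emph{$X$-idempotent} is the relation $e$ of an $X$-path whose poles match, such that $ee=e$. Note that such an $e$ is transitive. For $a\in\Sigma$ we define the types
\[
e^+_a=\{\bar b:(a,b)\in e\}\qquad\text{and}\qquad e^-_a=\{b:(b,a)\in e\}.
\]
Suppose that two paths with relation $e$ are joined, and that we commit to the label $a$ on the right pole of the first. Then the first path becomes a branch of type $e^-_a$, and the second becomes a branch of type $e^+_a$.

\begin{definition}[Chains and depth]
A set $X$ of types is \emph{closed} if it is closed under the vertex operations. It is \emph{valid} if every kind accepts every assignment of types from $X$ to its ports. We write $X\to Y$ if $X\subseteq Y$ and for every $X$-idempotent $e$ there is an $a\in\Sigma$ with $e^+_a,e^-_a\in Y$.

A \emph{$k$-chain} is a sequence $X_1\to\dots\to X_k$ of closed valid sets. We let $\depth(\Pi)$ be the supremum of all $k$ for which a $k$-chain exists.
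\end{definition}

The types of the branches without prescribed labels form a closed set. It is valid because $\Pi$ is solvable. Hence $\depth(\Pi)\ge1$. Chains are increasing and there are finitely many types. So the depth is infinite if and only if there is a closed valid \emph{fixed point} $X\to X$. The relations of $X$-paths are the products of finitely many one-vertex relations, so they can be listed. It follows that $\depth(\Pi)$ is computable.

\begin{theorem}\label{t:depth}
If $\depth(\Pi)=\infty$, then $\Pi\in\local(O(\log n))$. If $\depth(\Pi)=k<\infty$, then $\Pi\in\local(O(n^{1/k}))$, and every randomized online algorithm that solves $\Pi$ on trees has locality $\Omega(n^{1/k})$.
\end{theorem}

This implies Theorem~\ref{main1}. We first show that chains give algorithms (Proposition~\ref{p:upper}). We then turn to the main part, the construction of a hard board when there is no $(k+1)$-chain (Proposition~\ref{p:lower}).

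\subsection{Sufficiency}

\begin{proposition}\label{p:upper}
If there is a $k$-chain, then $\Pi\in\local(O(n^{1/k}))$, and the conclusion of Theorem~\ref{main2}(2) holds. If there is a closed valid fixed point, then $\Pi\in\local(O(\log n))$.
\end{proposition}

The algorithm is a form of rake-and-compress \cite{MR85,CP19,Cha20}. It uses the following standard fact about finite semigroups.

\begin{lemma}\label{l:ramsey}
There is an $\ell$ such that, for every $X$, every $X$-path with $\ell$ vertices contains two consecutive subpaths whose relations are the same $X$-idempotent.
\end{lemma}

\begin{proof}
Color each pair $0\le i<j\le\ell$ by the relation of the subpath on the vertices $i+1,\dots,j$. For large $\ell$, Ramsey's theorem gives a monochromatic triple. Its color $e$ satisfies $ee=e$. The poles of $e$ match, since the two subpaths are joined.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
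Let $X_1\to X_2\to\cdots$ be the chain, with $X_j=X$ for all $j$ in the case of a fixed point. First compute a $2\ell$-distance coloring. The algorithm maintains a set of \emph{active} vertices, initially all of them. Degrees and distances below refer to the active forest. Each port of an active vertex that leads to an inactive vertex holds a type. Suppose that all these types lie in $X_j$. There are two operations.

\paragraph{Rake.} Deactivate every vertex of degree at most one, except that of two adjacent such vertices we deactivate only the one with the smaller identifier. A deactivated vertex of degree one applies its vertex operation and passes the resulting type to its neighbor. This type is in $X_j$, as $X_j$ is closed. A vertex of degree zero chooses its final labels from the types that it holds, which is possible as $X_j$ is valid.

\paragraph{Cut.} A \emph{window} is a path of $\ell$ vertices of degree two. Choose a maximal family of windows that are pairwise disjoint and nonadjacent. This can be done greedily in $O(1)$ rounds, since conflicting windows have different sets of colors at their ends. In each chosen window, find two consecutive subpaths with an $X_j$-idempotent $e$ as in Lemma~\ref{l:ramsey}. Commit to a label $a$ between them such that $e_a^+,e_a^-\in X_{j+1}$. Deactivate both subpaths, and pass these two types to their outer neighbors, which remain active. All types now lie in $X_{j+1}$.

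\medskip

When no active vertex is left, we undo the operations in reverse order. Each vertex or subpath that passed on a type finds a member of this type on the port of its neighbor. By the definition of the type, it can then choose correct labels that respect the types that it holds itself. Doing and undoing an operation takes $O(1)$ rounds, so it remains to count the operations.

Put $L=3\ell$. A \emph{phase} with parameter $\gamma$ consists of $\gamma$ rakes, one cut, and $L+2$ further rakes.

\begin{claim}\label{c:shrink}
Suppose that there are $m$ active vertices. After $\gamma$ rakes, at most $4m/\gamma$ vertices have degree different from two. After a whole phase, at most $2Lm/\gamma$ vertices are active.
\end{claim}

\begin{proof}
Let $\lambda$ be the number of vertices of degree at most one. A rake removes at least $\lambda/2$ vertices. It does not increase $\lambda$, as each removed vertex lowers the degree of at most one other vertex. So $\lambda\le 2m/\gamma$ after $\gamma$ rakes. Let $Q$ be the set of vertices of degree at least three at this moment. As we have a forest, $|Q|\le\lambda$. This gives the first statement.

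Every path of $L$ vertices of degree two contains a chosen window, because its middle window meets or is adjacent to a chosen one. So after the cut, the active vertices outside $Q$ form paths with at most $L+1$ vertices. At most $|Q|$ of these paths join two vertices of $Q$, and each of those has fewer than $L$ vertices. The other paths are pendant or isolated, and they disappear within $L+2$ rakes. At most $L|Q|$ vertices remain.
\end{proof}

In the case of a fixed point, take $\gamma=4L$. Each phase then halves the number of active vertices, so $O(\log n)$ rounds suffice. In the case of a $k$-chain, take $\gamma=\lceil 2Ln^{1/k}\rceil$ and run $k-1$ phases. At most $n^{1/k}$ vertices remain, and all types lie in $X_k$. Another $\gamma$ rakes remove these vertices. This takes $O(n^{1/k})$ rounds.

\paragraph{Guessing.} Finally, let $T\ge C\log^* n$, and let $\gamma\ge2$ be a sufficiently small constant multiple of $T$, rounded to an integer. Run $k-1$ phases and $\gamma$ further rakes. By Claim~\ref{c:shrink}, the active forest has $O(n/\gamma^{k-1})$ vertices, and $O(n/\gamma^k)$ of them have degree different from two. Select all active edges at the latter vertices, and select each other active edge independently with probability $1/\gamma$. Commit to a uniformly random label on each selected edge. Each component between the selected edges that has at most $3\gamma$ vertices then looks for a completion by brute force. If all components find one, we undo the operations as before. This takes at most $T$ rounds.

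Fix a $\Pi$-coloring $\psi$ of the active forest that respects the types. One exists, as we could have continued to rake. The edges that are selected at random form $O(n/\gamma^k)$ paths. Divide each path into segments of $\gamma$ edges and at most one shorter segment. There are $O(n/\gamma^k)$ segments in total. The algorithm succeeds if exactly one edge is selected in each full segment, none is selected in the shorter ones, and all guesses agree with $\psi$. Each segment behaves in this way with probability at least $(1-1/\gamma)^{\gamma-1}\ge1/3$, and each of the $O(n/\gamma^k)$ guesses is right with probability $1/|\Sigma|$. So the success probability is at least $\exp(-O(n/T^k))$.
\end{proof}

\subsection{Necessity}

\begin{proposition}\label{p:lower}
Let $\depth(\Pi)=k<\infty$. For every $T\ge1$ there is a $\frac1{12}$-hard $T$-board with $O(T^k)$ vertices.
\end{proposition}

As there are finitely many types and relations, we can fix a constant $h$ with the following two properties, for every set $X$ of types.
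\begin{itemize}
\item Every member of the smallest closed superset of $X$ is obtained from members of $X$ by at most $h$ vertex operations, counted with multiplicity.
\item Every relation of an $X$-path is the relation of an $X$-path with at most $h$ vertices.
\end{itemize}
The relations on $\Sigma$ form a finite semigroup, so there is also an $\omega\ge1$ such that $R^\omega R^\omega=R^\omega$ for all $R\subseteq\Sigma^2$. Put $M=6\omega T$. Then $R^M=R^\omega$ for all $R$, and $M\ge2T+4$.

\subsubsection{Gluing}

We define families $\fU_j$ of branches with named marks, for $j\le k+1$, and families $\fB_j$ of fragments with two poles, for $j\le k$. Their only virtual half-edges are the poles. The \emph{names of level $j$} are the pairs $(j,B)$ with $B\in\fB_j$. We start with $\fU_0=\fB_0=\emptyset$.

\begin{itemize}
\item $\fU_j$ consists of all branches obtained by at most $h$ vertex operations from members of $\fU_{j-1}$ and stubs of level $j-1$.
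\item $\fB_j$ consists of all fragments obtained from a path with at most $h$ vertices and matching left and right poles, by attaching a member of $\fU_j$ to every other virtual half-edge. The path is called the \emph{spine}.
\item Let $\nu=(j,B)$, and write $B^M$ for the concatenation of $M$ copies of $B$. Concatenate two copies of $B^M$, and mark the right pole of the first copy with the name $\nu$. Capping the left end gives a branch $\nu^+$, and capping the right end gives a branch $\nu^-$. These are the \emph{stubs of level $j$}.
\end{itemize}

The sizes of these families are bounded independently of $T$. The next claim follows by induction on $j$, since a stub contains $O(T)$ members of $\fU_j$ and one new mark, and the spine of $B^M$ has at least $M$ vertices.

\begin{claim}\label{c:sizes}
A member of $\fU_j$ has $O(T^{j-1})$ vertices. It has $O(T^{j-1-i})$ marks of level $i$ for each $i<j$, and no other marks. Its marked vertices are at distance at least $M-1$ from each other and from the vertex of the pole.
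\end{claim}

The instance $F$ is the disjoint union of the following trees.
\begin{itemize}
\item \emph{Stars.} For every kind and every way of attaching members of $\fU_{k+1}$ to all its ports, take the resulting tree.
\item \emph{Comparison paths.} For every name $\nu=(j,B)$, concatenate $r_\nu+1$ copies of $B^M$, mark the right poles of the first $r_\nu$ copies with the name $\nu$, and cap both ends.
\end{itemize}
The numbers $r_\nu$ are chosen in decreasing order of level. We let $r_\nu$ be the number of marks named $\nu$ in the stars and in the comparison paths of higher levels, or $2$ if that is larger. The total number $m_\nu$ of marks named $\nu$ then satisfies $2\le r_\nu\le m_\nu\le2r_\nu$.

We check by downward induction that $r_\nu=O(T^{k-j})$ for $\nu$ of level $j$. By Claim~\ref{c:sizes}, a star has $O(T^{k-j})$ marks of level $j$. A comparison path of level $i>j$ has $O(T^{k-i}\cdot T\cdot T^{i-1-j})=O(T^{k-j})$ of them, as required. Consequently, a comparison path of level $j$ has $O(T^{k-j}\cdot T\cdot T^{j-1})$ vertices, and $F$ has $O(T^k)$ vertices.

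The cell of a mark is the fragment induced by the $(T+1)$-neighborhood of the marked vertex. For a mark named $(j,B)$, it lies within the two adjacent copies of $B^M$, so it depends only on the name. The cells are disjoint, since marked vertices are at distance at least $M-1>2(T+1)$. The handles are the two half-edges at which the spine leaves the cell. In the rooted setting one pole of $B$ is up, so the whole spine is directed towards it, and the handles match. Thus $F$ is a $T$-board.

\subsubsection{Coherent answers}

Fix a script. Each cell has one mark, so an answer is a single label. Let $S_\nu$ be the set of labels in the list for $\nu$. A labeling of marks is \emph{admissible} if every mark named $\nu$ gets a label from $S_\nu$. Every deal is admissible.

We say that level $j$ is \emph{stable} if, for each $U\in\fU_j$, the core of $U$ has the same type under all admissible labelings. In this case we let $X_j$ be the set of these types. A branch $U\in\fU_j$ plays the role of a certificate for its type: every copy of it has this type, however the script is dealt.

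Suppose that level $j\le k$ is stable and that $\nu=(j,B)$. The spine of $B$ is then an $X_j$-path with a relation $R_B$. We put $e_\nu=R_B^\omega=R_B^M$, and we call $\nu$ \emph{coherent} if
\[
S_\nu\times S_\nu\subseteq e_\nu .
\]
Level $1$ is stable, as the members of $\fU_1$ have no marks. The set $X_1$ is closed by the choice of $h$.

\begin{lemma}\label{l:coherent}
Suppose that level $j\le k$ is stable and that all names of level $j$ are coherent. Then level $j+1$ is stable, $X_{j+1}$ is closed, and $X_j\to X_{j+1}$.
\end{lemma}

\begin{proof}
Let $\nu$ be a name of level $j$, and put $e=e_\nu$. Take an admissible labeling of the stub $\nu^+$ or $\nu^-$, with label $a$ on its middle mark. The core of the stub then has type $e_a^+$ or $e_a^-$, respectively. We show that these types do not depend on $a\in S_\nu$.

Let $a,a'\in S_\nu$. By coherence, $(a,a')$ and $(a',a)$ lie in $e$. Since $e$ is transitive, for every $b$ we have
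\[
(a,b)\in e\iff(a',b)\in e\qquad\text{and}\qquad (b,a)\in e\iff(b,a')\in e.
\]
So $e^+_a=e^+_{a'}$ and $e^-_a=e^-_{a'}$. Vertex operations do not mark any edge, and hence level $j+1$ is stable. By the choice of $h$, the set $X_{j+1}$ is the smallest closed set that contains $X_j$ and the types of the stubs of level $j$.

Now let $e$ be any $X_j$-idempotent. By the choice of $h$, we have $e=R_B$ for some $B\in\fB_j$. For $\nu=(j,B)$ we get $e_\nu=e^\omega=e$. Thus $e_a^+,e_a^-\in X_{j+1}$ for any $a\in S_\nu$.
\end{proof}

\begin{lemma}\label{l:incoherent}
Suppose that level $j\le k$ is stable and that a name $\nu$ of level $j$ is not coherent. Then, with probability at least $1/12$, the deal does not extend to the comparison path of $\nu$.
\end{lemma}

\begin{proof}
Put $e=e_\nu$ and $r=r_\nu$. We first find two \emph{distinct entries} of the list for $\nu$ whose labels $a,b$ satisfy $(a,b)\notin e$. There are $a,b\in S_\nu$ with $(a,b)\notin e$, and we are done if $a\ne b$. Otherwise take an entry with label $a$ and any other entry, with label $c$ say. By transitivity, one of $(a,c)$ and $(c,a)$ is not in $e$.

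The probability that both entries are dealt to the comparison path of $\nu$, with $a$ to the left of $b$, is
\[
\frac12\cdot\frac{r(r-1)}{m_\nu(m_\nu-1)}\ \ge\ \frac{r-1}{4(2r-1)}\ \ge\ \frac1{12}.
\]
Consecutive marks named $\nu$ on this path are separated by a copy of $B^M$, where $\nu=(j,B)$. So in any $\Pi$-coloring that extends the deal, their labels form a pair in $R_B^M=e$. By transitivity, we would get $(a,b)\in e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Go through the levels $j=1,\dots,k$, applying Lemma~\ref{l:coherent} as long as possible. If we meet a name that is not coherent, then Lemma~\ref{l:incoherent} applies. Otherwise we obtain closed sets $X_1\to\dots\to X_{k+1}$. Subsets of valid sets are valid, and there is no $(k+1)$-chain. Hence $X_{k+1}$ is not valid, that is, some kind does not accept some types from $X_{k+1}$. These are the types of the cores of members of $\fU_{k+1}$, and no deal extends to the corresponding star.
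\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:depth} and~\ref{main2}]
The algorithms are given by Proposition~\ref{p:upper}. Let $\depth(\Pi)=k<\infty$ and $T\ge1$. Apply Lemma~\ref{l:transfer} to the board from Proposition~\ref{p:lower}, with $N=O(T^k)$. If $n\ge(\Delta+13)N$, then every online algorithm of locality at most $T$ fails on some $n$-vertex tree with probability at least $1/(12N)>1/n$. So solving $\Pi$ requires locality $\Omega(n^{1/k})$, which proves Theorem~\ref{t:depth}.

In particular, a problem of complexity $\Theta(n^{1/k})$ has depth $k$. If $T\le cn^{1/k}$ for a small $c$, then $N\le n$, and the success probability on some forest is at most $(11/12)^{n/(2N)}$. This is Theorem~\ref{main2}(1).
\end{proof}

\section{$\online(o(\log n))=\local(O(\log^* n))$ on rooted trees}\label{s:rooted}

From now on we work in the rooted setting. To cut a rooted tree into pieces of bounded size, it is not enough to commit on distant edges. We have to commit on a whole layer of descendants of a vertex.

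All branches in this section have an up pole. The \emph{value} of an edge is the label of its down half-edge. So the type of a branch is the set of possible values of the edge above it. A kind $\kappa$ with an up port has one relevant vertex operation, which we write as $\kappa(A_1,\dots,A_r)$, where $r\ge0$ is the number of children. Kinds without an up port are \emph{root kinds}.

\paragraph{Combinatorial condition: layered problems.}
A \emph{menu} is a set of types. It describes the types that a branch can be given by a suitable choice of commitments. For $S\subseteq\Sigma$, we write $\langle S\rangle=\{\{a\}:a\in S\}$. The vertex operations extend to menus by
\[
\kappa(\ma_1,\dots,\ma_r)=\{\kappa(A_1,\dots,A_r):A_i\in\ma_i\text{ for all }i\}.
\]
A set $\mX$ of menus is \emph{closed} if it is closed under these operations and under passing to larger menus. It is \emph{valid} if, for every root kind $\kappa$ of degree $d$ and all $\ma_1,\dots,\ma_d\in\mX$, there are types $A_i\in\ma_i$ that $\kappa$ accepts.

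Let $D\ge2$. A \emph{$D$-block} is a fragment $\beta$ whose top vertex has a virtual up half-edge, whose vertices have depth at most $2D$, and whose virtual down half-edges are all at depth exactly $2D$. These half-edges are the \emph{exits}, and we require that there is at least one. We let $\Mid(\beta)$ be the set of vertices at depth $D$, the \emph{middle vertices}. We write $\beta^{\tp}$ for the part at depth less than $D$, and $\beta_u$ for the part formed by $u\in\Mid(\beta)$ and its descendants.

Given an assignment $\alpha$ of menus to the exits below $u$, we evaluate the vertex operations from the bottom up and obtain a menu $\beta_u(\alpha)$. In the same way, $\beta^{\tp}$ maps an assignment of menus to $\Mid(\beta)$ to a menu. Each argument is used exactly once. So the result is precisely the set of types obtained by first choosing a type from each assigned menu and then evaluating.

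\begin{definition}[Layered problem]\label{d:layered}
A $D$-block $\beta$ is \emph{settled by $\mX$} if there are nonempty sets $S_u\subseteq\Sigma$, for $u\in\Mid(\beta)$, such that
\begin{enumerate}
\item[(i)] for every $u$ and every assignment $\alpha$ of menus from $\mX$ to the exits below $u$, some type in $\beta_u(\alpha)$ contains $S_u$, and
\item[(ii)] $\beta^{\tp}\bigl((\langle S_u\rangle)_u\bigr)\in\mX$.
\end{enumerate}
The problem $\Pi$ is \emph{$D$-layered} if some closed valid set of menus settles every $D$-block.
\end{definition}

\begin{theorem}\label{t:rooted}
For an LCL problem $\Pi$ on rooted trees, the following are equivalent:
\begin{enumerate}
\item $\Pi\in\local(O(\log^* n))$,
\item $\Pi\in\online(o(\log n))$,
\item $\Pi$ is $D$-layered for some $D\ge2$.
\end{enumerate}
If they fail, then the randomized online locality of $\Pi$ is $\Omega(\log n)$. It is decidable whether they hold.
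\end{theorem}

Clearly (1) implies (2). We show that (3) implies (1) in Proposition~\ref{p:rootedupper}, and that the failure of (3) gives the lower bound in Proposition~\ref{p:rootedlower}. Decidability is Proposition~\ref{p:decide}.

\subsection{Sufficiency}

We need a decomposition of rooted trees. Similar decompositions appear in \cite{CSS23,ACD25}; we give a short proof.

\begin{lemma}\label{l:leaders}
For every $D$ there are a constant $K$ and an $O(\log^* n)$-round algorithm that chooses a set of \emph{leaders} in a rooted forest so that
\begin{enumerate}
\item every leader has a parent and a descendant at distance $2D+1$,
\item if a leader is a proper ancestor of another one, then their distance exceeds $2D$, and
\item every upward path with $K$ vertices contains a leader.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct sets $\Lambda_i$ that meet every upward path with $6^i$ vertices, and in which each vertex is at distance at least $2^i$ from its proper ancestors. Let $\Lambda_0$ be the set of all vertices. For $x\in\Lambda_i$, let $f(x)$ be the nearest proper ancestor of $x$ in $\Lambda_i$, if there is one. It is at distance at most $6^i$. So we can compute a proper coloring $c:\Lambda_i\to\{1,2,3\}$ of the rooted forest given by $f$ in $O(\log^* n)$ rounds. Put
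\[
\Lambda_{i+1}=\{x\in\Lambda_i: f(f(x))\text{ exists and } c(x)<c(f(x))>c(f(f(x)))\}.
\]
The vertices $x$ and $f(x)$ cannot both lie in $\Lambda_{i+1}$, so the distance bound doubles. A properly $3$-colored path without an interior local maximum first decreases and then increases, so it has at most five vertices. Hence $\Lambda_{i+1}$ meets every upward path with $6^{i+1}$ vertices.

Take $i$ with $2^i>2D$. The leaders are the members of $\Lambda_i$ that have a descendant at distance $2D+1$, and $K=6^i+2D+1$.
\end{proof}

\begin{proposition}\label{p:rootedupper}
If $\Pi$ is $D$-layered, then $\Pi\in\local(O(\log^* n))$.
\end{proposition}

\begin{proof}
Let $\mX$ be as in Definition~\ref{d:layered}, and compute leaders by Lemma~\ref{l:leaders}. The descendants of a leader up to distance $2D$ form a $D$-block. These blocks are disjoint and do not contain a root. Each leader chooses sets $S_u$ for its block that satisfy (i) and (ii). Now split the edge above every middle vertex. By Lemma~\ref{l:leaders}(3), the resulting pieces have depth at most $D+K$. So all the remaining steps take $O(1)$ rounds.

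Consider a piece $P$. Its top is a root or a middle vertex. Its lower boundary consists of the edges above the middle vertices $u'$ of those blocks whose leaders lie in $P$. Assign the menu $\langle S_{u'}\rangle$ to each such edge, and evaluate from the bottom up in $P$. By (ii), every leader gets a menu from $\mX$. A child of a vertex outside all blocks is either a leader or outside all blocks. Since $\mX$ is closed, it follows by induction that all non-root vertices of $P$ outside the blocks get menus from $\mX$ too. In particular, this covers the children of a root and the vertices attached to exits.

Suppose that the top of $P$ is a root. Since $\mX$ is valid, $P$ can choose values $a_{u'}\in S_{u'}$ on its lower boundary that extend to a $\Pi$-coloring of $P$. Suppose instead that the top of $P$ is a middle vertex $u$. By (i), it can choose values $a_{u'}\in S_{u'}$ for which the type of $P$ contains all of $S_u$.

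All pieces make these choices at the same time. The edge above a middle vertex $u$ gets its value from the piece above it, and this value lies in $S_u$. Hence every piece can complete its labeling.
\end{proof}

\subsection{Necessity}

There are doubly exponentially many $D$-blocks, far too many to present to the algorithm. However, the number of candidates for $\mX$ does not depend on $D$, and one block is enough to refute each of them.

\begin{proposition}\label{p:rootedlower}
There is a constant $C$ with the following property. If $D\ge2$ and $\Pi$ is not $D$-layered, then there is a $C^{-D}$-hard $(D-1)$-board with at most $C^D$ vertices. Consequently, if $\Pi$ is not $D$-layered for any $D$, then its randomized online locality is $\Omega(\log n)$.
\end{proposition}

\subsubsection{The board}

The names are the closed valid sets of menus. For each name $\nu$, fix a $D$-block $\beta^\nu$ that is not settled by $\nu$. Mark the up half-edges of its middle vertices. This makes it a $(D-1)$-cell, whose handles are the top half-edge and any exit. We identify an answer with the map $\varphi:\Mid(\beta^\nu)\to\Sigma$ that gives the values of the marked edges.

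Fix a constant $h'$ such that every menu that can be obtained from a given set of menus by vertex operations can be obtained by at most $h'$ of them. Let $\fE$ be the family of all branches obtained by at most $h'$ vertex operations from named cells whose exits are capped. Both $|\fE|$ and the number of cells in a member of $\fE$ are bounded independently of $D$. The board contains the following trees, which we call \emph{tests}.

\begin{itemize}
\item \emph{Root tests.} For every root kind and every way of attaching members of $\fE$ to all its ports, take the resulting tree.
\item \emph{Block tests.} Let $\mX$ be a name, $\beta=\beta^{\mX}$ and $u\in\Mid(\beta)$. Let $S\subseteq\Sigma$ be a set for which (i) fails at $u$. Fix one assignment $\alpha$ of menus from $\mX$ such that no type in $\beta_u(\alpha)$ contains $S$. For every map $g:\mX\to\fE$, we form the test $(\mX,u,S,g)$ as follows. Take a cell named $\mX$, the \emph{upper cell}. Attach a copy of $g(\alpha(x))$ to each exit $x$ below $u$, and cap the other virtual half-edges.
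\end{itemize}

There are $2^{O(D)}$ tests, each with $2^{O(D)}$ vertices. Choose $q=2^{O(D)}$ larger than the number of cells in any test and the number of middle vertices in any $D$-block. Let $s=2^{|\Sigma|}$ be the number of types. Finally, add isolated capped cells until every name has the same number $m$ of cells, where
\[
2q^3s|\Sigma|\le m=2^{O(D)}.
\]
The resulting board has $2^{O(D)}$ vertices.

\subsubsection{Certificates}

Fix a script. The \emph{top type} of an answer $\varphi$ for a block $\beta$ is the type of $\beta^{\tp}$ when the marked edges have the values given by $\varphi$. For each name $\nu$, let $\ma_\nu$ be the menu of those types that are the top type of at least $m/(2qs)$ entries in the list for $\nu$. An entry is \emph{typical} if its top type lies in $\ma_\nu$. Each list has fewer than $m/(2q)$ entries that are not typical. The union bound gives the following.

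\begin{claim}\label{c:typical}
For any fixed set of at most $q$ cells, all of them are dealt typical entries with probability at least $1/2$.
\end{claim}

Let $\mX$ be the smallest closed set of menus that contains every $\ma_\nu$. A \emph{certificate} for a menu $\ma$ is a branch in $\fE$ whose core has a type in $\ma$ whenever all its cells get typical entries.

\begin{claim}\label{c:cert}
Every $\ma\in\mX$ has a certificate $g(\ma)$.
\end{claim}

\begin{proof}
The vertex operations on menus are monotone under inclusion. So $\mX$ consists of the supersets of the menus that are obtained from the $\ma_\nu$ by vertex operations. In particular, $\ma$ contains a menu that is obtained by at most $h'$ operations. Apply the same operations to branches, with a cell named $\nu$ in place of each occurrence of $\ma_\nu$. The core of such a cell is its top part, and under a typical entry its type lies in $\ma_\nu$.
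\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rootedlower}]
We show that the deal fails to extend with probability at least $1/(2m)$.

Suppose first that $\mX$ is not valid. Then there are a root kind and menus $\ma_1,\dots,\ma_d\in\mX$ such that the kind accepts no choice of types from them. Consider the root test with the branches $g(\ma_1),\dots,g(\ma_d)$. If all its cells get typical entries, then the deal does not extend to it. By Claim~\ref{c:typical}, this has probability at least $1/2$.

Suppose now that $\mX$ is valid. Then $\mX$ is itself a name, and the block $\beta=\beta^{\mX}$ is not settled by it. For $u\in\Mid(\beta)$, let $S_u$ be the set of values that are given to $u$ by at least $q$ entries in the list for $\mX$. It is nonempty, as $m\ge q|\Sigma|$. The number of entries $\varphi$ with $\varphi(u)\notin S_u$ for some $u$ is less than $q^2|\Sigma|\le m/(2qs)$. Hence every type in $\ma_{\mX}$ is the top type of some $\varphi\in\prod_uS_u$. In other words,
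\[
\beta^{\tp}\bigl((\langle S_u\rangle)_u\bigr)\supseteq\ma_{\mX}\in\mX,
\]
and so (ii) holds. As $\beta$ is not settled, (i) fails at some $u$.

Consider the block test $(\mX,u,S_u,g)$ and its assignment $\alpha$. Reveal the entries dealt to all cells of this test except the upper one. By Claim~\ref{c:typical}, they are all typical with probability at least $1/2$. Assume that they are. By Claim~\ref{c:cert}, the piece with top $u$ then has a type $A\in\beta_u(\alpha)$, and $A$ is determined by the revealed entries. By the choice of $\alpha$, there is an $a\in S_u\setminus A$. Fewer than $q$ entries have been revealed, so the list for $\mX$ still has an entry $\varphi$ with $\varphi(u)=a$. The upper cell receives this entry with conditional probability at least $1/m$, and then the deal does not extend to the piece with top $u$.

This proves the first statement. For the second, Lemma~\ref{l:transfer}(2) shows that an algorithm of locality at most $D-1$ fails on some $n$-vertex tree with probability at least $C^{-2D}$, provided that $n\ge(\Delta+1)C^D$. For large $n$, take $D=\lfloor\frac13\log_C n\rfloor$. Then the condition holds and $C^{-2D}>1/n$.
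\end{proof}

\subsection{Decidability}

\begin{proposition}\label{p:decide}
It is decidable whether $\Pi$ is $D$-layered for some $D\ge2$.
\end{proposition}

\begin{proof}
We can list the closed valid sets of menus, so fix one of them, $\mX$. A \emph{state} is a pair $(\mY,b)$, where $\mY$ is a set of menus and $b\in\{0,1\}$. The vertex operations extend to states by
\[
\kappa\bigl((\mY_1,b_1),\dots,(\mY_r,b_r)\bigr)=\bigl(\{\kappa(\ma_1,\dots,\ma_r):\ma_i\in\mY_i\},\ \max\{0,b_1,\dots,b_r\}\bigr).
\]
We also put
\[
\theta(\mY,b)=\bigl(\{\langle S\rangle:\emptyset\neq S\subseteq\Sigma,\text{ every menu in $\mY$ has a type that contains }S\},\ b\bigr).
\]

Given a $D$-block, assign the state $(\mX,1)$ to each exit and evaluate from the bottom up, applying $\theta$ after reaching each middle vertex. The bit records whether there is an exit below the current vertex. At a middle vertex $u$, the first coordinate is the set of all menus $\beta_u(\alpha)$. So $\theta$ replaces it by the set of all $\langle S\rangle$ such that $S$ is nonempty and satisfies (i) at $u$. Hence the block is settled by $\mX$ if and only if the first coordinate of the state at its top meets $\mX$.

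For a set $\mathcal Z$ of states, let $\Phi(\mathcal Z)$ be the set of results of one vertex operation with all arguments in $\mathcal Z$. The states at the tops of $D$-blocks are exactly the states with $b=1$ in
\[
\Phi^D\Bigl(\theta\bigl(\Phi^{D+1}(\{(\mX,1)\})\bigr)\Bigr).
\]
As $\Phi$ is a computable map from a finite set to itself, we can find $p<p'$ with $\Phi^p=\Phi^{p'}$. The displayed set is periodic in $D\ge p$, with period $p'-p$. So it is enough to check $2\le D\le p'+1$.
\end{proof}

This completes the proof of Theorem~\ref{t:rooted}.

\begin{proof}[Proof of Theorem~\ref{main3}]
The equality of the two classes is part of Theorem~\ref{t:rooted}. If $\Pi$ is $D$-layered for some $D$, then the first case holds by Proposition~\ref{p:rootedupper} and Theorem~\ref{t:constant}. Otherwise its online locality is $\Omega(\log n)$. By Theorems~\ref{t:depth} and~\ref{t:sandwich}, the second case then holds if $\depth(\Pi)=\infty$, and the third holds with $k=\depth(\Pi)$ if the depth is finite. The depth is computable, and Proposition~\ref{p:decide} decides whether the first case holds.
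\end{proof}

\end{document}
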